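\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\p}{\partial}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\dG}{\delta_{\rm G}}
\newcommand{\SLR}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\SLZ}{\mathrm{SL}(2,\mathbb{Z})}
\newcommand{\so}{\mathfrak{so}}
\numberwithin{equation}{section}

\title{Uniqueness of Non-Lorentzian IIB Supergravity\\ to All Orders in Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bosonic action of non-Lorentzian IIB supergravity is known to be fixed by its bosonic symmetries at the two-derivative level. We prove that it is the only local action with these off-shell symmetries at any order in derivatives, even when the duality group is reduced from $\SLR$ to $\SLZ$. We first show that in the polynomial realization $\SLZ$ invariance implies $\SLR$ invariance, so that there are no modular couplings. We then derive a lower bound on the dilatation weight of boost-invariant vertices, which excludes all higher-derivative terms. The same bound shows that every $\SLZ$-invariant higher-derivative term of the Lorentzian theory diverges in the non-relativistic string limit at fixed $\alpha'$. The non-Lorentzian bootstrap, in the form in which it was proposed, therefore stops at two derivatives.
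\end{abstract}

\section{Introduction}

Non-relativistic string theory is obtained by tuning the Kalb-Ramond field to its critical value \cite{GO,DGK}. The same limit can be taken in supergravity \cite{NSNS}, where it produces Non-Lorentzian (NL) theories with local Galilean boosts and an emergent local dilatation. Bergshoeff, Grosvenor, Lahnsteiner, Yan and Zorba carried this out for the bosonic sector of IIB supergravity \cite{BGLYZ}. They found that duality acts through a polynomial realization of $\SLR$, and that the bosonic symmetries fix all eight relative couplings in their two-derivative ansatz. This led them to propose an NL bootstrap: classify the NL invariants at each order in $\alpha'$, and constrain the Lorentzian couplings by demanding that the limit reproduce them. The classification beyond two derivatives was left open.

The two-derivative theory has since been developed further. The polynomial realization has an M-theory origin \cite{EY}. The type II field equations, including the Poisson equations, are known in democratic form \cite{FGRS}, and the minimal theory has been formulated in generalized geometry \cite{KS}. Higher-derivative terms have been studied by taking limits of particular bosonic, heterotic and double field theory actions \cite{LO,L1,L2,L3}. We are not aware of any classification of NL IIB invariants beyond two derivatives.

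In this paper we solve the classification problem at all orders. The results are as follows.

\paragraph{All-Order Uniqueness.} Every local action that is invariant under the NL gauge symmetries and $\SLZ$ is a multiple of the two-derivative action of \cite{BGLYZ}, up to total derivatives. We allow Chern-Simons terms, parity-odd terms, arbitrary smooth functions of the scalars and arbitrary powers of the Lagrange multiplier. See section~\ref{sec:statement}.

\paragraph{No Modular Couplings.} Invariance under $\SLZ$ implies invariance under $\SLR$. Together with the dilatation, this forces the number of derivatives to be $2$ modulo $4$. Terms of order $\alpha'^3$ and $\alpha'^5$ are thus excluded before boosts are imposed. See sections~\ref{sec:enhance} and~\ref{sec:vertices}.

\paragraph{A Weight Bound for Boost Invariants.} Longitudinal derivatives have negative dilatation weight, so power counting in the manner of \cite{HO} leaves infinitely many candidates. We show that boost invariance pushes the weight of every higher-derivative vertex above the value that an action requires. See sections~\ref{sec:bound} and~\ref{sec:mult}.

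\paragraph{Consequences for the Bootstrap.} No $\SLZ$-invariant higher-derivative term of the Lorentzian theory has a finite limit at fixed $\alpha'$. The proposed bootstrap would therefore remove couplings that string theory is known to have, such as $R^4$. See section~\ref{sec:boot}.

\medskip
Section~\ref{sec:sym} reviews the symmetries, states the main result and proves the enhancement of the duality group. Section~\ref{sec:inv} develops the invariant theory of the boosts. Section~\ref{sec:app} applies it to the NL and Lorentzian actions, and section~\ref{sec:out} discusses what remains open. Three appendices contain the finite-dimensional algebra used in the proofs.

\section{Symmetries of Non-Lorentzian IIB Supergravity}\label{sec:sym}

\subsection{Review of the Non-Relativistic String Limit}

We use the Einstein-frame fields of \cite{BGLYZ}, with longitudinal indices $A=\pm$ and transverse indices $i=1,\dots,8$. Hatted fields are Lorentzian. With $\ell=\tau^0\wedge\tau^1$, the limit is $\omega\to\infty$ in
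\be\label{eq:limit}
\begin{gathered}
\hat E^A=\omega^{3/4}\tau^A,\qquad \hat E^i=\omega^{-1/4}E^i,\qquad \hat\Phi=\Phi+\ln\omega,\\
\hat B=B-\omega^2e^{\Phi/2}\ell,\qquad \hat C^{(q)}=C^{(q)}+\omega^2e^{\Phi/2}\ell\wedge C^{(q-2)},\qquad q=0,2,4 .
\end{gathered}
\ee
We write $E=\det(\tau^A,E^i)$, $H=dB$ and $F^{(q+1)}=dC^{(q)}+C^{(q-2)}\wedge H$. The Lorentzian action expands as
\be
c_0\,\omega^2\!\int\! E\,\Omega\cdot\Omega+S^{(0)}+O(\omega^{-2}),\qquad
\Omega_{ijk}=\tfrac12\bigl[\star(F^{(5)}\wedge\ell)-e^{\Phi/2}F^{(3)}\bigr]_{ijk},
\ee
with a constant $c_0\neq0$. The divergence is traded for a field $\CA_{ijk}$, which equals $2\omega^2\Omega_{ijk}$ at finite $\omega$ and becomes a Lagrange multiplier in the limit. The result is \cite{BGLYZ}
\be\label{eq:SNL}
S_{\rm NL}=S^{(0)}+c_0\int E\,\CA\cdot\Omega .
\ee
This action is invariant under diffeomorphisms, higher-form gauge transformations and local $\mathrm{SO}(1,1)\times\mathrm{SO}(8)$ rotations. It has three further symmetries.

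\paragraph{Local Boosts.} With a suitable labeling of the two lightlike directions,
\be\label{eq:boost}
\dG E^i=-\lambda_A^i\tau^A,\qquad
\dG B=e^{\Phi/2}(\lambda_+^i\tau^+-\lambda_-^i\tau^-)\wedge E^i,\qquad
\dG C^{(q)}=-\dG B\wedge C^{(q-2)},
\ee
while $\tau^A$ and $\Phi$ are inert. The boost of $\CA$ is discussed in section~\ref{sec:boostA}.

\paragraph{Local Dilatation.} The fields $\tau^A$, $E^i$, $e^\Phi$ and $\CA_{ijk}$ have weights $\frac34$, $-\frac14$, $1$ and $-\frac34$. The potentials are inert.

\paragraph{Duality.} A matrix $\Lambda=\bigl(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\bigr)\in\SLR$ leaves the Vielbeine unchanged and sends the doublet $\mathsf e=(\mathsf e_1,\mathsf e_2)^\intercal=e^{\Phi/2}(C^{(0)},1)^\intercal$ to $\Lambda\mathsf e$. Define $\CB=e^{-\Phi/2}B$, $\CC^{(2)}=e^{\Phi/2}(C^{(2)}+C^{(0)}B)$ and $\CC^{(4)}=C^{(4)}+\frac12B\wedge C^{(2)}$. In terms of $\kappa=\gamma/[\mathsf e_2(\Lambda\mathsf e)_2]$,
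\be\label{eq:poly}
\begin{aligned}
\CB&\to\CB-\kappa\,\CC^{(2)}+\tfrac12\kappa^2\ell,\quad&
\CC^{(4)}&\to\CC^{(4)}-\tfrac12\kappa\,\CB\wedge\ell+\tfrac14\kappa^2\CC^{(2)}\wedge\ell,\\
\CC^{(2)}&\to\CC^{(2)}-\kappa\,\ell,&
\CA_{ijk}&\to\CA_{ijk}-\kappa\,e^{-\Phi/2}H_{ijk}+\tfrac12\kappa^2e^{\Phi/2}F_{ijk}.
\end{aligned}
\ee
These transformations have two branches \cite{Branched}. We impose invariance only on the branch $(\Lambda\mathsf e)_2>0$, which is the weaker requirement.

\subsection{Boosts of the Lagrange Multiplier}\label{sec:boostA}

At finite $\omega$, a Lorentz boost with parameter $\lambda/\omega$ acts on the unhatted fields as $\dG+\omega^{-2}\delta'$. Here $\delta'\tau^A=\lambda^{Ai}E^i$, and $\delta'$ annihilates the other fields. We have $\dG\Omega=0$, because $\Omega$ contains only transverse components. Lorentz invariance at order $\omega^0$ gives $\dG S^{(0)}=-2c_0\int E\,\Omega\cdot\delta'\Omega$. The action \eqref{eq:SNL} is therefore invariant with
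\be\label{eq:boostA}
\dG\CA=2\,\delta'\Omega .
\ee
This is the boost of $2\omega^2\Omega$, as prescribed in \cite{BGLYZ}.\footnote{The formula displayed in \cite{BGLYZ} contains only the $F^{(3)}$ part of Eq.~\eqref{eq:boostA}. The $F^{(5)}$ part is needed for the invariance of $S_{\rm NL}$. With the displayed formula, $e^{\Phi/2}F_{ijk}$ replaces $\Omega$ in Eq.~\eqref{eq:Theta}, and our exclusion of higher-derivative terms goes through unchanged.}

Two Lorentz boosts commute into a rotation of order $\omega^{-2}$, with transverse part proportional to $\eta^{AB}\lambda_{1A}^{[i}\lambda_{2B}^{j]}$. Hence $[\delta_{{\rm G}1},\delta_{{\rm G}2}]$ vanishes on all fields except $\CA$. On $\CA$ it gives $2(\delta_{{\rm G}1}\delta_2'-\delta_{{\rm G}2}\delta_1')\Omega$, which is twice the $\omega^{-2}$ coefficient of the Lorentzian commutator acting on $\Omega$. Every boost-invariant action is thus also invariant under
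\be\label{eq:Theta}
\delta\CA=\Theta(x)\,\Omega,\qquad\Theta(x)\in\so(8),
\ee
with all other fields held fixed.

\subsection{The Uniqueness Statement}\label{sec:statement}

A \emph{local action of order $n$} is the integral of a polynomial in $B$, $C^{(2)}$, $C^{(4)}$, $\CA$ and the derivatives of all fields. The coefficients are smooth functions of the oriented Vielbeine and of $(\Phi,C^{(0)})\in\mathbb R^2$. Each term has $n$ derivatives, with $\CA$ counted as one derivative. Two actions are identified if their Euler-Lagrange expressions agree. The symmetries preserve $n$, so a derivative expansion can be treated order by order. As in \cite{BGLYZ}, we impose neither field equations nor torsional constraints. Our main result is:
\begin{quote}
\emph{Let $S$ be a local action of order $n$ that is invariant under diffeomorphisms, higher-form gauge transformations, local rotations, boosts and dilatations, and $\SLZ$. Then $S=0$ if $n\neq2$, and $S$ is a multiple of $S_{\rm NL}$ if $n=2$.}
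\end{quote}
For $n\neq2$ the proof uses only constant dilatations.

\subsection{From $\SLZ$ to $\SLR$}\label{sec:enhance}

We first show that \emph{an $\SLZ$-invariant local action is $\SLR$ invariant}. In the limit, the axio-dilaton approaches the real axis, where $\SLZ$ treats rational and irrational points very differently (see also \cite{Keur}). The precise input is Hedlund's theorem that a horocycle in $\SLZ\backslash\SLR$ is either closed or dense \cite{Hedlund}. In our notation it reads as follows. Let $\{u_t\}$ be the unipotent subgroup fixing a vector $\mathsf e$. If $\Lambda_0\mathsf e$ has irrational slope, then $\SLZ\,\Lambda_0\{u_t\}$ is dense in $\SLR$.

Fix the fields and all their derivatives at a point, and let $\mathsf e$ be the doublet there. Let $f(\Lambda)$ be the value at this point of an Euler-Lagrange expression of the transformed action $S\circ\Lambda$. The function $f$ is continuous on the domain $(\Lambda\mathsf e)_2>0$, and it has two properties:
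\begin{enumerate}
\item $f(g\Lambda)=f(\Lambda)$ for $g\in\SLZ$, whenever both sides are defined.
\item $f(\Lambda u_t)$ is a polynomial in $t$. Indeed, by Eq.~\eqref{eq:poly}, $f$ is polynomial in the entries of $\Lambda$, with coefficients that are smooth in $\Lambda\mathsf e$, and $\Lambda u_t\mathsf e=\Lambda\mathsf e$.
\end{enumerate}
Choose $\Lambda_0$ in the domain with $\Lambda_0\mathsf e$ of irrational slope. A dense horocycle stays dense when a compact segment is removed. For any $\Lambda$ in the domain there are therefore $g_k\in\SLZ$ and $|t_k|\to\infty$ with $g_k\Lambda_0u_{t_k}\to\Lambda$. By the first property, $f(\Lambda_0u_{t_k})\to f(\Lambda)$. A polynomial that converges along an unbounded sequence is constant, so $f(\Lambda)=f(\Lambda_0)$. Thus $f$ is constant, which proves the claim.

\section{Invariant Theory of the Boosts}\label{sec:inv}

\subsection{Lowest Vertices and a Selection Rule}\label{sec:vertices}

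Consider the flat background $\tau^A=dx^A$, $E^i=dx^i$, with all other fields zero. Linear coordinate changes and upper triangular matrices $\Lambda$ act transitively on the values of the Vielbeine and scalars. A nonzero invariant action therefore has a nonzero Taylor expansion about this background. We call the first nonzero term $\CV$ its \emph{lowest vertex}, and denote its degree in the fluctuations by $N$.

Expanding the invariance conditions shows that $\CV$ is invariant under the field-independent part of every symmetry. It is also invariant under the linear part of every symmetry that fixes the background.

One symmetry of the second kind combines a constant dilatation by $e^s$, the duality $\Lambda=\mathrm{diag}(e^{s/2},e^{-s/2})$, and the rescaling of coordinates that restores the Vielbeine. It multiplies each fluctuation by $e^{s\Delta}$. If $p$ counts the lower longitudinal indices of a component, the \emph{weights} are
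\be\label{eq:weights}
\begin{gathered}
\Delta(\tau_\mu{}^A)=\Delta(C^{(q)}_{\mu_1\cdots\mu_q})=1-p,\qquad
\Delta(E_\mu{}^i)=\Delta(B_{\mu\nu})=-p,\qquad\Delta(\Phi)=0,\\
\Delta(\p_i)=\tfrac14,\qquad\Delta(\p_A)=\Delta(\CA_{ijk})=-\tfrac34 .
\end{gathered}
\ee
The measure has weight $-\frac12$, so the integrand of $\CV$ must have
\be\label{eq:half}
\Delta=\tfrac12 .
\ee
By Eq.~\eqref{eq:weights}, $\Delta-n/4$ is an integer for every monomial. Without using boosts, we conclude that
\be\label{eq:mod4}
n\equiv2\pmod4 .
\ee

\subsection{Boost Modules}\label{sec:modules}

A constant boost also fixes the background, once it is combined with the diffeomorphism $\xi^i=\lambda^i_Ax^A$ and a constant shift of $B$. Apart from the transport term $\xi\cdot\p$, this \emph{rigid boost} acts on fluctuations and their derivatives as $\lambda_+^iG_{+i}+\lambda_-^iG_{-i}$. The sixteen operators $G_{\pm i}$ raise the weight by one. By a \emph{module} we mean a finite-dimensional space graded by weight and equipped with such operators. An \emph{invariant} is an element that all of them annihilate.

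\paragraph{Derivatives.} These span a module $D$, with $G_{\pm i}\p_\pm=\p_i$ and all other actions zero.

\paragraph{NS-NS Fields.} It is known that the boosts act as Lorentz transformations of two frames in $T\oplus T^*$ (see \cite{KMMP} for the doubled description and \cite{KS} for the frames). In this paragraph the Vielbeine are in string frame, that is, multiplied by $e^{\Phi/4}$. Let $\tau_A$ and $E_i$ be the dual vectors, write $v^B=v+\iota_vB$, and set
\be
(\mathsf L_\dn,\mathsf L_i,\mathsf L_\up)=(\tau_+^B,\;E_i^B+E^i,\;-2\tau^+),\qquad
(\mathsf R_\dn,\mathsf R_i,\mathsf R_\up)=(\tau_-^B,\;E_i^B-E^i,\;2\tau^-).
\ee
The two frames are mutually orthogonal under the natural pairing. Eq.~\eqref{eq:boost} gives $\dG\mathsf L_\dn=\lambda_+^i\mathsf L_i$, $\dG\mathsf L_i=\lambda_+^i\mathsf L_\up$ and $\dG\mathsf L_\up=0$, and likewise for $\mathsf R$ with $\lambda_-$. Let $h_{ab}$ be the pairing of the fluctuation of $\mathsf L_a$ with the background value of $\mathsf R_b$. In terms of fluctuations,
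\be
\begin{gathered}
h_{\up\up}=0,\qquad h_{\up j}\propto\tau_j{}^+,\qquad h_{i\up}\propto\tau_i{}^-,\qquad h_{\up\dn}\propto\tau_-{}^+,\qquad h_{\dn\up}\propto\tau_+{}^-,\\
h_{ij}=E_i{}^j+E_j{}^i+B_{ij},\quad h_{\dn j}=E_+{}^j+B_{+j},\quad h_{i\dn}=E_-{}^i+B_{i-},\quad h_{\dn\dn}=B_{+-}.
\end{gathered}
\ee
Diffeomorphisms and shifts of $B$ preserve the pairing. Hence
\be\label{eq:Gh}
G_{+i}h_{\dn b}=h_{ib},\qquad G_{+i}h_{jb}=\delta_{ij}h_{\up b},\qquad G_{+i}h_{\up b}=0,
\ee
and $G_{-i}$ acts in the same way on the second index. Let $u$ be the trace of the Vielbein fluctuation. Both $u$ and $\Phi$ are inert.

The 101 quantities $h_{ab}$, $u$, $\Phi$ span a module $W_{\rm NS}$. They are precisely the combinations of the 146 NS-NS components that are not shifted by the 45 local rotations and boosts. A lowest vertex depends on the NS-NS fields only through them.

\paragraph{RR Fields.} On $C=\sum_qC^{(q)}$, a rigid boost acts as
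\be\label{eq:GC}
\delta C=\xi\cdot\p\,C+\sum_\pm\lambda_\pm^i\,dx^\pm\wedge(\iota_i\mp dx^i\wedge)\,C,
\ee
and it acts in the same way on $F=dC$. The components of $C$ span a module $W_{\rm RR}$. We put $W=W_{\rm NS}\oplus W_{\rm RR}$.

\paragraph{Gauge Invariants.} Let $M_k\subset\mathrm{Sym}^kD\otimes W$ consist of the linear $k$-derivative expressions that are invariant under linearized diffeomorphisms and higher-form gauge transformations. The module $M_0$ is spanned by $\Phi$ and $C^{(0)}$. At first order,
\be\label{eq:M1}
M_1=\mathrm{span}(\p_\mu\Phi)\oplus M_1^{\rm NS}\oplus M_1^{\rm RR},
\ee
where $M_1^{\rm NS}$ is built from $h$ and $u$, and $M_1^{\rm RR}$ consists of the components of $F$. Appendix~\ref{app:first} shows that all weights in $M_1^{\rm NS}$ are at least $\frac14$.

\subsection{A Positivity Inequality}\label{sec:floors}

We bound the weight of an invariant using a moment map. The idea comes from the theory of semistable quiver representations \cite{King}, where suitable Hermitian metrics are used to control tensor products \cite{DDR}. We need only an elementary version.

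Fix $r\le8$ and retain the boosts $G_{\pm i}$ with $i\le r$. For a positive inner product with orthogonal weight spaces, define
\be
\CM_r=\sum_{\pm}\sum_{i\le r}\,[G_{\pm i},G_{\pm i}^\dagger].
\ee
We say that a module has \emph{floor} $\mu$ if it embeds in a module with a filtration by submodules, each of whose successive quotients admits such an inner product with
\be\label{eq:floor}
\CM_r\le\Delta-\mu .
\ee
Floors have three properties.
\begin{enumerate}
\item \emph{A nonzero invariant has weight at least $\mu$.} It has a nonzero invariant image $v$ in one of the quotients, and $(\Delta-\mu)\|v\|^2\ge\langle v,\CM_rv\rangle=\sum\|G^\dagger_{\pm i}v\|^2\ge0$.
\item \emph{Floors add under tensor products}, because both $\CM_r$ and $\Delta$ are sums over the factors.
\item \emph{If all weights are at least $\mu$, then $\mu$ is a floor.} To see this, filter by weight.
\end{enumerate}
In appendix~\ref{app:floors} we construct inner products that give the floors
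\be\label{eq:floors}
\mu(D)=\frac14-\frac2{r+2},\qquad
\mu(W_{\rm NS})=-\frac{2}{(r+1)(r+3)},\qquad
\mu(W_{\rm RR})=\max\Bigl\{0,\,1-\frac8{r+2}\Bigr\}.
\ee
For $r=8$ it follows that $\mu(W)=-\frac2{99}$ and
\be\label{eq:floorsM}
\mu(\p\Phi)=\tfrac1{20},\qquad
\mu(M_1^{\rm NS})=\mu(M_1^{\rm RR})=\tfrac14,\qquad
\mu(M_k)=\tfrac k{20}-\tfrac2{99}\ge\tfrac{79}{990}\quad(k\ge2).
\ee
Let $P\subset M_1^{\rm RR}$ be the submodule of purely transverse components, which have weight $\frac54$. For $r=8$, the same appendix gives
\be\label{eq:floorP}
\mu(M_1^{\rm RR}/P)=\tfrac3{524}>0 .
\ee

\subsection{The Weight Bound}\label{sec:bound}

\emph{Let $\CV\neq0$ be a vertex independent of $\CA$, with $n$ derivatives and weight $\Delta$. Suppose that it is invariant under rigid boosts, and under the field-independent parts of diffeomorphisms, higher-form gauge transformations, local rotations and local boosts. Then}
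\be\label{eq:bound}
\Delta>\tfrac12\qquad\text{\emph{or}}\qquad\Delta\ge\tfrac n4 .
\ee
In particular, $n>2$ implies $\Delta>\frac12$. No duality or dilatation symmetry is assumed here.

To prove this, let $\chi^I$ be a basis of $W$ and put $\CE_I=\delta\CV/\delta\chi^I$. The $\CE_I$ are strictly invariant under the field-independent transformations, even when $\CV$ is of Chern-Simons type. They are therefore polynomials in the elements of the $M_k$. They are also covariant under rigid boosts, so
\be\label{eq:v}
\mathbf v=\sum_I\chi^I\otimes\CE_I\;\in\;W\otimes\mathrm{Sym}^{N-1}\Bigl(\bigoplus_kM_k\Bigr)
\ee
is a nonzero invariant of weight $\Delta$. We call its first factor the \emph{bare} factor.

The elements of $M_0$ are inert and have non-negative weight. We remove them by passing to the coefficient of a monomial in $\Phi$ and $C^{(0)}$, which preserves $n$ and does not increase $\Delta$. Boosts preserve the number of factors from each $M_k$ and from each summand of Eq.~\eqref{eq:M1}, so we may fix these numbers. We count each remaining factor of $\CE_I$ as one \emph{leg}, except that all factors $\p\Phi$ together count as a single leg. Let $\nu$ be the number of legs.

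\paragraph{Seven or More Legs.} Take $r=8$. By Eq.~\eqref{eq:floorsM}, every leg has floor at least $\frac{79}{990}$, except for at most one leg with floor at least $\frac1{20}$. Including the bare factor,
\be
\Delta\ge6\cdot\frac{79}{990}+\frac1{20}-\frac2{99}=\frac{1007}{1980}>\frac12 .
\ee

\paragraph{At Most Six Legs.} Regard $\mathbf v$ as a polynomial of degree $n$ in $\nu$ independent real momenta, one for each leg. For the leg made of factors $\p\Phi$, the momentum is the covector $\p\Phi$ itself. The polynomial takes values in a tensor product of at most seven copies of $W$.

It is nonzero at some point where the transverse parts of the momenta are linearly independent. A finite boost $p_A\to p_A+\lambda_A^ip_i$ then sets all longitudinal momenta to zero, and by invariance the value $\mathbf v(p)$ remains nonzero. Each transverse momentum has weight $\frac14$, so $\mathbf v(p)$ has the integer weight $\Delta-n/4$.

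Boosts orthogonal to all the momenta fix the point $p$, and hence annihilate $\mathbf v(p)$. There are at least two such directions, which an $\mathrm{SO}(8)$ change of basis takes to $i=1,2$. For $r=2$, Eq.~\eqref{eq:floors} gives $\mu(W)=-\frac2{15}$. Therefore
\be
\Delta-\frac n4\ge-\frac{14}{15}.
\ee
The left side is an integer, so it is non-negative. This proves Eq.~\eqref{eq:bound}.

\section{Application to IIB Effective Actions}\label{sec:app}

Let $S$ satisfy the assumptions of section~\ref{sec:statement}. By section~\ref{sec:enhance}, it is invariant under $\SLR$. Its lowest vertex is then invariant under constant shifts of $\Phi$ and $C^{(0)}$, so no factor from $M_0$ occurs in the Euler-Lagrange expressions.

\subsection{Dependence on the Lagrange Multiplier}\label{sec:mult}

Suppose that $S$ has degree $m\ge1$ in $\CA$, and let $\CV$ be the lowest vertex of its part of degree $m$. The inhomogeneous terms in the boost and duality transformations of $\CA$ lower this degree. Hence $\CV$ has all the properties of a lowest vertex listed above, with $\CA$ treated as inert under boosts. It is also invariant under Eq.~\eqref{eq:Theta}, with $\Omega$ linearized.

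Polarize $\CV$ in $\CA$ and integrate by parts, so that it takes the form $\int\CA_1\cdot X(\CA_2,\dots,\CA_m)$. Set $\CA_1=a_1$ and $\CA_b=a_be^{q_b\cdot x}$ for $b\ge2$, and evaluate the integrand at $x=0$. Let $\sigma\neq0$ be its part of highest total degree in the $q_b$. It is multilinear in the three-forms $a_b$, and polynomial in the $q_b$ and in the elements of $M_{k\ge1}$. Boosts preserve the degree in the $q_b$, so $\sigma$ is an invariant of weight $\frac12$.

We claim that $\sigma$ vanishes when any $a_b$ is replaced by $\Theta\Omega$, with $\Omega$ undifferentiated. For $b=1$ this holds because $\Theta(x)$ is arbitrary. For $b\ge2$, insert $\CA_b=e^{q_b\cdot x}\,\Theta\,\Omega(x)$, and note that terms in which $\Omega$ is differentiated have lower degree in $q_b$.

Use the 56 components of $\Omega$ as part of a basis of the gauge invariants. Appendix~\ref{app:three} then shows that every monomial of $\sigma$ has degree at least $m$ in $\Omega$. Since $\Omega$ lies in $P$, every monomial has at least $m$ factors from $P$.

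Now filter by the number of factors from $P$. The leading part of $\sigma$ is a nonzero invariant with $m$ factors of weight $-\frac34$ and at least $m$ factors of weight $\frac54$. Any other factor belongs to $D$, $\mathrm{span}(\p\Phi)$, $M_1^{\rm NS}$, $M_1^{\rm RR}/P$ or $M_{k\ge2}$. All of these have strictly positive floors for $r=8$. Thus
\be
\frac12=\Delta\ge-\frac{3m}4+\frac{5m}4=\frac m2,
\ee
and equality requires that there be no further factor. It follows that $m=1$ and $n=2$, and that $\CV$ is bilinear in $\CA$ and $\Omega$. By $\mathrm{SO}(8)$ invariance, $\CV\propto\int\CA\cdot\Omega$.

For $n\neq2$, the action $S$ is therefore independent of $\CA$. For $n=2$, subtract the multiple of $S_{\rm NL}$ that cancels this bilinear vertex. The same argument shows that the remainder is independent of $\CA$.

\subsection{Absence of Higher-Derivative Terms}

Let $n\neq2$ and suppose that $S\neq0$. Eq.~\eqref{eq:mod4} gives $n\ge6$. Since $S$ is independent of $\CA$, its lowest vertex obeys Eq.~\eqref{eq:bound} and has $\Delta>\frac12$. This contradicts Eq.~\eqref{eq:half}, so $S=0$.

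Dilatation, duality and boosts are all needed for this conclusion. Let $T^2=\eta_{AB}\,(d\tau^A)_{ij}(d\tau^B)_{ij}$. Let $\tilde\CA_{ijk}$ be the $01ijk$ frame component of $\CA\wedge\ell-F^{(5)}$, which is duality invariant by the rules of \cite{BGLYZ}. For every $k\ge1$, the three Lagrangians
\be
E\,(T^2)^k,\qquad E\,e^{(1-5k)\Phi/2}(T^2)^k,\qquad E\,(\tilde\CA\cdot\tilde\CA)^k\,(e^{2\Phi}F_AF^A)^{3k+1}
\ee
preserve all the symmetries except dilatation, duality and boosts, respectively.

\subsection{The Two-Derivative Action}

It remains to show that an invariant with $n=2$ vanishes if it is independent of $\CA$. This also recovers the two-derivative result of \cite{BGLYZ} without an ansatz. Suppose that such an invariant has a lowest vertex $\CV\neq0$. Every factor in $\CE_I$ carries a derivative, so $N=2$ or $N=3$. As in section~\ref{sec:bound}, $\mathbf v$ is determined by its values $\mathbf v(p)$ at transverse momenta, which now have weight zero.

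\paragraph{RR Fields Drop Out.} If $\CV$ contains an RR field, the part of $\mathbf v$ with bare factor in $W_{\rm RR}$ is a nonzero invariant. For $N=2$ there is one momentum, so we may take $r=7$. The weight of $\mathbf v(p)$ is then at least $\frac19-\frac1{40}>0$, a contradiction. For $N=3$, local dilatation invariance removes $\p_A\Phi$, so all admissible first-order factors have weight at least $\frac14$. Taking $r=8$ gives $\Delta\ge\frac15+\frac14+\frac14>\frac12$, again a contradiction.

\paragraph{Negative Weights Drop Out.} Under the lower triangular generator of $\SLR$, Eq.~\eqref{eq:poly} gives
\be
\delta\Phi=2\gamma\,C^{(0)},\qquad\delta B=-\gamma\,C^{(2)}.
\ee
This transformation fixes the background up to an RR gauge transformation. Since $\CV$ contains no RR field, it must be independent of $\Phi$ and $B$ at fixed Einstein-frame Vielbeine. Local boost invariance then makes it independent of $E_A{}^i$. No component of negative weight is left, so every factor of $\mathbf v(p)$ has weight zero.

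\paragraph{The Remaining Vertices Vanish.} For $N=2$, take the momentum along $x^z$. The boosts orthogonal to it must annihilate the two factors of $\mathbf v(p)$ separately, because the two variations have weights $(1,0)$ and $(0,1)$. By Eq.~\eqref{eq:Gh}, only $(h_{zz},u,\Phi)$ can appear. The diffeomorphism $\xi^z$, the dilatation and the shift of $\Phi$ move these along $(2,1,0)$, $(0,2,1)$ and $(\frac12,\frac52,1)$. These vectors are independent, so $\CV=0$.

For $N=3$, each factor of $\CE_I$ is a transverse first derivative of the Einstein-frame fluctuations $E_{(i}{}^{j)}$, $\tau_A{}^A$ and $\tau_\pm{}^\mp$. Transverse diffeomorphisms remove the first of these, and the dilatation removes the second. By Bose symmetry, all three fields in the vertex are then $\tau_\pm{}^\mp$. Their $\mathrm{SO}(1,1)$ charges are $\pm2$ and cannot sum to zero, so $\CV=0$.

This completes the proof of the statement in section~\ref{sec:statement}.

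\subsection{Consequences for the Non-Lorentzian Bootstrap}\label{sec:boot}

Let $\hat S\neq0$ be a local action of order $n>2$ for the Lorentzian fields. Assume that it is invariant under diffeomorphisms, local Lorentz transformations, higher-form gauge transformations and $\SLZ$. Its couplings may be arbitrary smooth modular forms, and are independent of $\omega$. Let $S_\omega$ be the result of substituting Eq.~\eqref{eq:limit}.

\emph{There are sequences $\omega_k\to\infty$ and $c_k\in[0,1]$ such that a vertex of $S_{\omega_k}$, about the flat background with $C^{(0)}=c_k$, grows at least as fast as $\omega_k^{1/4}$.} In particular, $S_\omega$ has no smooth limit.

To see this, choose $g_0\in\SLR$ such that $\hat S\circ g_0$ has a nonzero expansion about the flat background at $\omega=1$. Let $N$ be the lowest degree that occurs. For any $g$, let $\CV^g=\sum_\Delta\CV^g_\Delta$ be the term of degree $N$ in $\hat S\circ g$, written in unhatted fluctuations at $\omega=1$ and decomposed by weight. The group $\mathrm{SO}(2)$ fixes the background up to gauge transformations. Hence $\CV^g$ is a nonzero lowest vertex for every $g\in g_0\,\mathrm{SO}(2)$.

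A Lorentz boost is the sum of a Galilean part, which raises the weight, and a part which lowers it. The component of $\CV^g$ of highest weight thus satisfies the assumptions of section~\ref{sec:bound}. Its weight exceeds $\frac12$, and so is at least $\frac34$.

Choose points $c_k+i/\omega_k$ in the $\SLZ$ orbit of $g_0\cdot i$, with $c_k\in[0,1]$ and $\omega_k\to\infty$. Let $b_k$ be the upper triangular matrix with positive diagonal that maps $i$ to $c_k+i/\omega_k$. Then $\hat S\circ b_k=\hat S\circ g_k$ for some $g_k\in g_0\,\mathrm{SO}(2)$, and along a subsequence $g_k\to g_*$. The substitution \eqref{eq:limit} is the substitution at $\omega=1$ composed with a constant dilatation. By the definition of the weights, the vertex of $S_{\omega_k}$ at $C^{(0)}=c_k$ is therefore
\be
\sum_\Delta\omega_k^{\Delta-1/2}\,\CV_\Delta^{g_k}.
\ee
Components of different weight cannot cancel, and $\CV_\Delta^{g_k}\to\CV_\Delta^{g_*}\neq0$ for some $\Delta\ge\frac34$. This proves the claim.

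The $R^4$ coupling of string theory is an example. Its coefficient is the non-holomorphic Eisenstein series $E_{3/2}$ \cite{GG}, which is bounded below by a positive constant. On $\mathbb R^{1,1}\times X_8$ without fluxes, $\hat E\hat R^4$ scales as $\omega^{3/2}$. These backgrounds have $\Omega=0$, so the Lagrange multiplier cannot absorb the divergence. The tree-level part of $E_{3/2}$ scales as $\omega^{-3/2}$ and would give a finite result on them, but it is not duality invariant by itself. Requiring a finite and duality-invariant limit at fixed $\alpha'$ thus excludes a coupling that IIB string theory has.

\section{Outlook}\label{sec:out}

\paragraph{Deformed Symmetries and Constraints.} We have classified off-shell invariants of the undeformed transformations, which is the problem posed in \cite{BGLYZ}. Our proof does not cover $\alpha'$-corrected boosts, or functionals that are invariant only after field equations or torsional constraints are imposed. The selection rule \eqref{eq:mod4} does not involve the boosts, so deforming them alone cannot produce an eight-derivative term.

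\paragraph{A Modified Bootstrap.} A limit that retains the higher-derivative couplings must rescale them with $\omega$ or give up $\SLZ$. For example, vertices of weight $n/4$ stay finite if the Planck length in the derivative expansion scales as $\omega^{-1/4}$. It would be interesting to learn how strongly the Lorentzian couplings are constrained by demanding that no larger weight occur.

\paragraph{Other Limits.} The method of section~\ref{sec:inv} needs only the linearized boost modules and their floors. The membrane limit of eleven-dimensional supergravity is a natural next case, since it has no dilaton that could compensate the weight.

\appendix

\section{Floors of the Basic Modules}\label{app:floors}

We split a module into blocks and rescale the standard inner product by a positive constant on each block. In the cases below, $\CM_r$ is a scalar on each block. Draw an arrow between two blocks if the boosts connect them, and call $\sum\mathrm{tr}\,G^\dagger G$, restricted to that arrow, its \emph{flow}. The flow is proportional to the ratio of the constants at the head and tail. The equality $\CM_r=\Delta-\mu$ holds if every block satisfies
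\be\label{eq:flow}
\text{inflow}-\text{outflow}=(\text{dimension})\times(\Delta-\mu).
\ee
When the arrows form a tree, any positive flows can be realized.

\paragraph{Derivatives.} The blocks $\{\p_\pm\}$ and $\{\p_{i\le r}\}$, with flow $2r/(r+2)$, satisfy Eq.~\eqref{eq:flow} for $\mu=\frac14-\frac2{r+2}$. The other derivatives are inert and have weight $\frac14$.

\paragraph{NS-NS Fields.} The fields $u$, $\Phi$ and $h_{ij}$ with $i,j>r$ are inert and have weight zero. Components with exactly one transverse index larger than $r$ form chains with dimensions $(1,r,1)$ and weights $(-1,0,1)$. Unit flows give these floor zero.

The remaining components form eight blocks $(ab)\neq(\up\up)$, where $a,b\in\{\dn,0,\up\}$ and $0$ stands for an index $i\le r$. Choose the constants to be symmetric under $a\leftrightarrow b$. Up to this reflection, the arrows and their flows are
\be
(\dn\dn)\xrightarrow{f_1}(0\!\dn),\qquad
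(0\!\dn)\xrightarrow{f_2}(\up\dn)\xrightarrow{f_4}(\up\!0),\qquad
(0\!\dn)\xrightarrow{f_3}(00)\xrightarrow{f_5}(\up\!0).
\ee
With $\mu=-\epsilon$, Eq.~\eqref{eq:flow} reads
\be
\begin{gathered}
2f_1=2-\epsilon,\qquad f_2-f_4=\epsilon,\qquad 2(f_3-f_5)=r^2\epsilon,\\
f_4+f_5=r(1+\epsilon),\qquad f_1-f_2-f_3=r(\epsilon-1).
\end{gathered}
\ee
For $\epsilon=2/[(r+1)(r+3)]$, the last equation follows from the others. All flows are positive if $0<f_4<r(1+\epsilon)$.

The flows $f_2$ and $f_4$ equal $r$ times the corresponding ratio of constants, while $f_3$ and $f_5$ equal $r^2$ times that ratio. The flows can thus be realized if $r^2f_2f_4=f_3f_5$. The difference $r^2f_2f_4-f_3f_5$ is negative at $f_4=0$ and positive at $f_4=r(1+\epsilon)$, so it vanishes in between. Hence $W_{\rm NS}$ has floor $-\epsilon$.

\paragraph{RR Potentials.} Embed $W_{\rm RR}$ in the module of components of even forms of all degrees, transforming by Eq.~\eqref{eq:GC}. Let $n_\pm\in\{0,1\}$ count the indices $\pm$. The operators $\iota_i\mp dx^i\wedge$ are orthogonal, so $[G_{\pm i},G_{\pm i}^\dagger]=1-2n_\pm$ on components. This gives $\CM_r=2r(1-n_+-n_-)=2r\Delta$. Multiplying the inner product by $(2r)^{-\Delta}$ yields $\CM_r=\Delta$, and hence floor zero.

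Alternatively, filter $W_{\rm RR}$ by form degree. The quotients are $\wedge^qD$ with weights shifted by $1-q/4$. They have floor $1-2q/(r+2)$, which is at least $1-8/(r+2)$.

\paragraph{RR Field Strengths Modulo $P$.} The blocks form the chain
\be
F_\pm\;\longleftarrow\;F_{+-i}\;\longrightarrow\;F_{\pm ij}\;\longleftarrow\;F_{+-ijk}\;\longrightarrow\;F_{\pm ijkl},
\ee
with dimensions $(2,8,56,56,140)$ and weights $(\frac14,-\frac34,\frac14,-\frac34,\frac14)$. The operator $\CM_8$ is a scalar on each block, because it commutes with $\mathrm O(8)$, preserves the $\mathrm{SO}(1,1)$ charge and treats the two signs alike. For $\mu=\frac3{524}$, the values of $\Delta-\mu$ are $\frac{32}{131}$ and $-\frac{99}{131}$. The flows $\frac1{131}(64,\,728,\,1064,\,4480)$ solve Eq.~\eqref{eq:flow}, which proves Eq.~\eqref{eq:floorP}.

\section{First-Order NS-NS Invariants}\label{app:first}

Let $\xi^\mu$ and $\zeta_\mu$ be the parameters of diffeomorphisms and of $\delta B=d\zeta$. The combinations $\alpha_i=\xi^i+\zeta_i$ and $\beta_i=\xi^i-\zeta_i$ are independent, and
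\be
\begin{gathered}
\delta h_{ij}=\p_i\alpha_j+\p_j\beta_i,\qquad
\delta h_{\dn j}=\p_+\alpha_j-\p_j\zeta_+,\qquad
\delta h_{i\dn}=\p_-\beta_i+\p_i\zeta_-,\\
\delta h_{\dn\dn}=\p_+\zeta_--\p_-\zeta_+,\qquad
\delta h_{\dn\up}\propto\p_+\xi^-,\qquad
\delta h_{\up\dn}\propto\p_-\xi^+,\qquad
\delta u=\p_\mu\xi^\mu .
\end{gathered}
\ee
An element of $M_1^{\rm NS}$ of weight below $\frac14$ is a combination of longitudinal derivatives of $u$, $h_{\dn\up}$, $h_{\up\dn}$, $h_{ij}$ and arbitrary first derivatives of $h_{\dn j}$, $h_{i\dn}$, $h_{\dn\dn}$. We eliminate these in turn.
\begin{enumerate}
\item The variations $\p_+^2\xi^+$ and $\p_-^2\xi^-$ arise only from $\p_\pm u$, so these terms are absent.
\item Invariance under $\xi^\pm$ then removes $h_{\dn\up}$ and $h_{\up\dn}$.
\item The variations $\p_-\p_i\alpha_j$ and $\p_+\p_j\beta_i$ now arise only from $\p_-h_{ij}$ and $\p_+h_{ij}$, so these terms are absent.
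\item Invariance under $\alpha$ and $\beta$ then removes $h_{\dn j}$ and $h_{i\dn}$, and invariance under $\zeta_\pm$ removes $h_{\dn\dn}$.
\end{enumerate}
The element therefore vanishes.

\section{A Degree Bound for Three-Forms}\label{app:three}

Let $U=\wedge^3\mathbb R^8$. \emph{Suppose that $\sigma(a_1,\dots,a_m;\Omega)$ is multilinear in the $a_b\in U$ and homogeneous of degree $j<m$ in $\Omega\in U$. If $\sigma$ vanishes whenever some $a_b$ lies in $\so(8)\,\Omega$, then $\sigma=0$.}

\paragraph{Reduction to Pairs.} Note that $\dim U=56=2\dim\so(8)$. Call a pair $(\Omega_1,\Omega_2)$ \emph{good} if $U=\so(8)\,\Omega_1\oplus\so(8)\,\Omega_2$. For a good pair and fixed $\Theta_b\in\so(8)$, define
\be
\sigma_{c_1\cdots c_m}(s,t)=\sigma(\Theta_1\Omega_{c_1},\dots,\Theta_m\Omega_{c_m};\,s\Omega_1+t\Omega_2),\qquad c_b\in\{1,2\}.
\ee
The hypothesis gives $s\,\sigma_{\cdots1\cdots}+t\,\sigma_{\cdots2\cdots}=0$ in each slot. A component with $k$ indices equal to $2$ is thus $(-s/t)^k\sigma_{1\cdots1}$. Taking $k=m$ shows that $t^m$ divides $\sigma_{1\cdots1}$. Since $j<m$, all components vanish. So $\sigma$ vanishes at $\Omega=\Omega_1$ for all $a_b$, and it remains to show that good pairs are dense.

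\paragraph{Good Pairs Are Dense.} A pair is bad exactly when both $\Omega_1$ and $\Omega_2$ are orthogonal to $\so(8)X$ for some $X\neq0$. Let $Z_d\subset U$ be the cone of nonzero $X$ whose stabilizer has dimension $d$. The bad pairs arising from $Z_d$ form a semialgebraic set of dimension at most $\dim Z_d-1+2(28+d)$. This is less than $112$ if
\be\label{eq:dim}
\dim Z_d+2d\le56 ,
\ee
which is clear for $d=0$.

For $d>0$, let the stabilizer have rank $\rho\ge1$, and conjugate its maximal torus into the standard torus $T$. Then $X$ lies in a subspace $Y\subset U$, which is the sum of the weight spaces whose weights lie in some $(4-\rho)$-dimensional subspace. There are finitely many such $Y$, and each is preserved by $T$. The map $(g,X)\mapsto gX$ on such $X$ has fibers of dimension at least $d+4-\rho$, so its image has dimension at most $24+\dim Y-d+\rho$. Eq.~\eqref{eq:dim} thus follows from
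\be\label{eq:dim2}
\dim Y+d+\rho\le32 .
\ee
Compact Lie algebras of rank $\rho=1,2,3$ have dimension $d\le3,14,21$. The weights of $U$ are the short weights $\pm e_a$, each of multiplicity three, and the 32 long weights $\pm e_a\pm e_b\pm e_c$, with distinct indices in $\{1,\dots,4\}$. There are four cases.
\begin{itemize}
\item $\rho=4$ does not occur, because zero is not a weight.
\item $\rho=3$. A line contains at most 6 weights.
\item $\rho=2$. A coordinate plane contains 12 weights. Any other plane contains at most 6 short weights. It contains at most 7 long ones, since these are more than $45^\circ$ apart. Hence $\dim Y\le13$.
\item $\rho=1$. A coordinate hyperplane contains 26 weights. The normal of any other hyperplane has at most two zero entries. That hyperplane contains at most 12 short weights, and at most 4 long weights for each of the four triples $\{a,b,c\}$. Hence $\dim Y\le28$.
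\end{itemize}
Eq.~\eqref{eq:dim2} holds in each case, which completes the proof.

\end{document}
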